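\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{\textbf{A Short Converse for the Vector Gaussian One-Helper Source-Coding Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rahman and Wagner that Gaussian test channels achieve the rate region of the vector Gaussian one-helper problem with a covariance distortion constraint. From an arbitrary helper we construct one matrix that does the job of the entropy power in Oohama's scalar converse. The proof uses no KKT conditions for the Gaussian program, no enhancement, and no supporting hyperplanes. Singular sources and distortion matrices need no separate argument.
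\end{abstract}

\textbf{Keywords:} multiterminal source coding, one-helper problem, vector Gaussian sources, entropy power, Fisher information, Gaussian comparison.

\section{Introduction}\label{sec:Intro}

In the vector Gaussian one-helper problem, a decoder must reproduce an i.i.d.\ Gaussian vector source $X$ with average error covariance at most a given matrix $D$. It receives a message of rate $R_1$ from an encoder that sees $X$, and a message of rate $R_2$ from a helper that sees only a jointly Gaussian source $Y$. The question is which pairs $(R_1,R_2)$ suffice.

Oohama~\cite{Oohama} answered it for scalar sources with the entropy power inequality (EPI). For vectors, Liu and Viswanath~\cite{Liu} and Zhang~\cite{Zhang} obtained outer bounds by adapting the enhancement method of Weingarten \emph{et al.}~\cite{Wein}. Rahman and Wagner settled the case of scalar $Y$ in~\cite{RW0} and the general case in~\cite{RW}. Their converse fixes a supporting hyperplane of the region and analyzes the Karush--Kuhn--Tucker (KKT) conditions of a nonconvex matrix program. It uses the multipliers to project and then enhance the sources, applies the EPI, and reaches singular covariances by further reductions. Xu and Wang~\cite{Xu} later gave a perturbation proof, which also proceeds from the KKT conditions to an extremal inequality. Wang and Chen~\cite{WangChen} proved extremal inequalities for related vector problems by means of Fisher information.

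Here we do not study the optimal Gaussian solution at all. We show instead that any helper is dominated by a single Gaussian test channel of the same rate, \emph{simultaneously for every source that is jointly Gaussian with $Y$} (Theorem~\ref{thm:Comparison}). The channel is found by an unconstrained minimization followed by a limit. Oohama's argument then applies to all linear images of $X$ at once, and reverse water-filling completes the converse. Apart from textbook facts, the converse quotes only de Bruijn's identity and the lower semicontinuity of mutual information.

Theorem~\ref{thm:Comparison} has several relatives. For a vector with independent coordinates, Zamir and Feder~\cite{ZF} showed that one Gaussian vector lower bounds the entropy of every linear image. Liu \emph{et al.}~\cite{LCCV} and Aras and Courtade~\cite{AC} proved general Gaussian optimality and comparison theorems for weighted sums of entropies, in which the Gaussian may depend on the maps and the weights. Ekrem and Ulukus~\cite{EU} extracted a Gaussian covariance from the Fisher information of an auxiliary variable in a broadcast problem. We use none of these results. To our knowledge, the new step is the choice of covariance in Lemma~\ref{lem:Balance}.

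Section~\ref{sec:Notation} fixes notation, and Section~\ref{sec:Problem} states the theorem and recalls the achievable scheme. Section~\ref{sec:Overview} describes the idea of the converse, which is proved in Sections~\ref{sec:Ingredients} and~\ref{sec:Converse}.

\section{Notation}\label{sec:Notation}

Logarithms are natural, and Gaussian vectors have mean zero. We write $K_X$ or $\Cov(X)$ for a covariance matrix and set $K_{X|V}\triangleq\Cov(X-E[X|V])$. The symbols $\preccurlyeq$ and $\prec$ refer to the positive semidefinite order, $I_k$ is the $k\times k$ identity, and $|K|$ is the determinant, taken to be $1$ for an empty matrix. The entropy of $\mathcal N(0,K)$ is
\[
g(K)\triangleq\tfrac12\log|2\pi eK|.
\]
A string $X^n$ has letters $X(1),\dots,X(n)$, and $X^{i}$ denotes its first $i$ letters.

\section{Problem Formulation and Main Result}\label{sec:Problem}

Let $X\in\mathbb R^m$ and $Y\in\mathbb R^k$ be jointly Gaussian, and let $(X^n,Y^n)$ consist of $n$ independent copies of $(X,Y)$.

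\begin{Def}
A triple $(R_1,R_2,D)$ is \emph{achievable} if, for some $n$, there are messages $C_1=f_1(X^n)$ and $C_2=f_2(Y^n)$, with $C_j$ taking at most $e^{nR_j}$ values, and an estimate $\hat X^n=\varphi(C_1,C_2)$ such that
\[
\frac1n\sum_{i=1}^nE\Big[\big(X(i)-\hat X(i)\big)\big(X(i)-\hat X(i)\big)^T\Big]\preccurlyeq D.
\]
The \emph{rate region} $\mathcal R(D)$ consists of the pairs $(R_1,R_2)$ for which $(R_1,R_2,D)$ is a limit of achievable triples.
\end{Def}

\subsection{Rate Region}

Let $\mathcal S$ be the set of pairs $(U,V)$, jointly Gaussian with $(X,Y)$, that satisfy the Markov chain $U\leftrightarrow X\leftrightarrow Y\leftrightarrow V$ and the constraint $K_{X|U,V}\preccurlyeq D$. Define
\[
\mathcal R_G(D)\triangleq\bigcup_{(U,V)\in\mathcal S}\big\{(R_1,R_2): R_1\ge I(X;U|V),\ R_2\ge I(Y;V)\big\}.
\]
When $X=Y+N$ with $N$ independent of $Y$, and $K_X,K_Y,D\succ0$, define also
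\begin{equation}\label{eq:Ppt}
\mathcal R^*(D,\mu)\triangleq\inf\Big\{\frac\mu2\log\frac{|K_X|}{|G|}\ :\ 0\prec G\preccurlyeq K_X,\ G\preccurlyeq D\Big\}
\end{equation}
for $0\le\mu\le1$, and for $\mu>1$,
\begin{equation}\label{eq:PG}
\begin{aligned}
\mathcal R^*(D,\mu)\triangleq\inf_{K,G}\quad&\frac\mu2\log\frac{|K+K_N|}{|G|}+\frac12\log\frac{|K_Y|}{|K|}\\
\text{subject to}\quad&0\prec K\preccurlyeq K_Y,\quad 0\prec G\preccurlyeq K+K_N,\quad G\preccurlyeq D.
\end{aligned}
\end{equation}
The next statement contains both the main theorem of~\cite{RW} (Theorem~1 there) and its extension to singular matrices (Theorem~5 there).

\begin{Thm}[Rahman and Wagner]\label{thm:Main}
For every jointly Gaussian pair $(X,Y)$ and every $D\succcurlyeq0$,
\[
\mathcal R(D)=\mathcal R_G(D).
\]
In particular, if $X=Y+N$ with $N$ independent of $Y$, and $K_X,K_Y,D\succ0$, then for all $\mu\ge0$,
\[
\inf_{(R_1,R_2)\in\mathcal R(D)}(\mu R_1+R_2)=\mathcal R^*(D,\mu).
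\]
\end{Thm}

\subsection{A Gaussian Achievable Scheme}

For $(U,V)\in\mathcal S$, the helper quantizes with the test channel $V$, while the first encoder quantizes with $U$ and sends a bin index. The Berger--Tung inner bound~\cite{Berger,Tung} (see~\cite{Oohama} for Gaussian sources) states that this scheme gives
\begin{equation}\label{eq:BT}
\mathcal R_G(D)\subseteq\mathcal R(D).
\end{equation}
We quote this classical inclusion, as does~\cite{RW}.

All the test channels that we need have the following form. Let $(W,V)$ be jointly Gaussian, and let $0\prec G\preccurlyeq K_{W|V}$. With $Z$ an independent standard Gaussian vector, put
\begin{equation}\label{eq:Test}
U=\big(G^{-1}-K_{W|V}^{-1}\big)^{1/2}\,W+Z.
\end{equation}
Inverse covariances add under Gaussian conditioning, so
\[
K_{W|U,V}=G\quad\text{and}\quad I(W;U|V)=\frac12\log\frac{|K_{W|V}|}{|G|}.
\]
A routine evaluation with these channels reduces the second assertion of Theorem~\ref{thm:Main} to the first.

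\begin{Lem}\label{lem:Eval}
Under the hypotheses of the second assertion of Theorem~\ref{thm:Main}, the infimum of $\mu R_1+R_2$ over $\mathcal R_G(D)$ is $\mathcal R^*(D,\mu)$.
\end{Lem}
\begin{proof}
This is checked in Appendix A.
\end{proof}

It remains to prove that $\mathcal R(D)\subseteq\mathcal R_G(D)$. Deleting redundant coordinates of $Y$ and whitening the rest changes neither region. Throughout the converse we therefore take
\[
Y\sim\mathcal N(0,I_k)\quad\text{and}\quad X=AY+N,
\]
where $N$ is Gaussian and independent of $Y$. No rank condition is imposed on $A$, $K_N$, or $D$.

\section{Overview of the Converse Argument}\label{sec:Overview}

Let $V$ represent the helper's message. In the scalar case, define a number $K\le1$ by $g(K)=h(Y|V)$. This is the conditional entropy power, and the EPI says that
\[
h(AY+N|V)\ge g(A^2K+K_N).
\]
Thus the Gaussian test channel with residual variance $K$ costs the same as $V$ and leaves no more uncertainty about $X$. This is the heart of Oohama's converse.

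For vectors, the equation $g(K)=h(Y|V)$ determines only the determinant of $K$, and the difficulty is to choose its shape. Suppose we add noise of covariance $tK$ to $Y$. If $Y$ given $V$ were Gaussian with covariance $K$, the Fisher information matrix of the sum would be $K^{-1}/(1+t)$ for every $t$. We cannot arrange this for a general $V$, but we can choose $K$ so that it holds \emph{after integration over $t$}. The integrated identity is enough, because entropy differences are integrals of Fisher information and the Fisher information inequality has a form that is linear in these matrices.

The use of the heat flow and of this inequality goes back to Stam~\cite{Stam} and Blachman~\cite{Blachman}. Obtaining a matrix identity from an extremal choice of coordinates is a familiar device in convex geometry~\cite{GM} and in Brascamp--Lieb theory~\cite{BCCT}. Up to a constant, the function that we minimize is an integral of entropic Ruzsa distances~\cite{KM}. At the end we keep only the directions in which the distortion constraint is active. This is the idea of \emph{distortion projection}~\cite{RW0,RW}, although here the directions come simply from diagonalizing two matrices.

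\section{Converse Ingredients}\label{sec:Ingredients}

This section proves the following comparison.

\begin{Thm}\label{thm:Comparison}
Let $Y\sim\mathcal N(0,I_k)$, and let $V$ be any random vector with $I(Y;V)<\infty$. There is a matrix $K$ with $0\prec K\preccurlyeq I_k$ such that
\begin{align}
h(Y|V)&\le g(K)\quad\text{and}\label{eq:Cmp1}\\
h(AY+N|V)&\ge g(AKA^T+K_N)\label{eq:Cmp2}
\end{align}
for every matrix $A$ with $k$ columns and every Gaussian $N$, independent of $(Y,V)$, with $AA^T+K_N\succ0$.
\end{Thm}

The case $k=0$ is trivial, so let $k\ge1$. We use two standard facts.

First, let $W$ have finite second moments, and let $Z\sim\mathcal N(0,\Sigma)$, with $\Sigma\succ0$, be independent of $(W,V)$. The score of $W+Z$ given $V$ is $-\Sigma^{-1}E[Z|W+Z,V]$, so the conditional Fisher information matrix is
\begin{equation}\label{eq:Fisher}
J(W+Z|V)=\Sigma^{-1}\Cov\big(E[Z|W+Z,V]\big)\Sigma^{-1}.
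\end{equation}
De Bruijn's identity in matrix form (\cite{PV}; see also \cite[Lemma 1]{PP}) is
\begin{equation}\label{eq:deBruijn}
\nabla_\Sigma\,h(W+Z|V)=\tfrac12J(W+Z|V).
\end{equation}
The references state it without $V$. The bound $0\preccurlyeq J\preccurlyeq\Sigma^{-1}$ holds for every law of $W$, so dominated convergence allows us to average over $V$. The same bound justifies the differentiation and integration below.

Second, Jensen's inequality shows that if $B'$ is a function of $B$, then
\begin{equation}\label{eq:Jensen}
\Cov\big(E[Z|B']\big)\preccurlyeq\Cov\big(E[Z|B]\big).
\end{equation}

\subsection{Choice of the Covariance}

For $K\succ0$, let $Y'\sim\mathcal N(0,K)$ be independent of everything else, and put $Y_t\triangleq Y+\sqrt t\,Y'$. Fix $\tau>1$ and note that
\begin{equation}\label{eq:Log}
\int_{1/\tau}^\tau\frac{dt}{1+t}=\log\tau.
\end{equation}

\begin{Lem}\label{lem:Balance}
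There is a matrix $K$ with $0\prec K\preccurlyeq I_k$ for which
\begin{equation}\label{eq:Balance}
\int_{1/\tau}^\tau J(Y_t|V)\,dt=(\log\tau)\,K^{-1}.
\end{equation}
\end{Lem}

\begin{proof}
On the positive definite matrices, consider
\[
\Psi(K)\triangleq\int_{1/\tau}^\tau\Big[h(Y_t|V)-\frac14\log|K|\Big]\frac{dt}t.
\]
By data processing, $h(Y_t|V)\ge g(I_k+tK)-I(Y;V)$. If $K$ has eigenvalues $\kappa_1,\dots,\kappa_k$, the bracket is therefore at least
\[
\frac12\sum_{j=1}^k\log\Big(\frac1{\sqrt{\kappa_j}}+\frac{\sqrt{\kappa_j}}\tau\Big)-I(Y;V).
\]
Each summand is bounded below and tends to infinity as $\kappa_j\to0$ or $\kappa_j\to\infty$. Hence $\Psi$ attains its minimum at some $K\succ0$. At this point, (\ref{eq:deBruijn}) with $\Sigma=tK$ gives
\[
0=\nabla\Psi(K)=\frac12\int_{1/\tau}^\tau J(Y_t|V)\,dt-\frac{\log\tau}2K^{-1},
\]
which is (\ref{eq:Balance}).

By (\ref{eq:Fisher}) and (\ref{eq:Jensen}), $J(Y_t|V)\succcurlyeq J(Y_t)=(I_k+tK)^{-1}$. Testing (\ref{eq:Balance}) on an eigenvector of $K$ with eigenvalue $\kappa$ thus yields
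\[
\int_{1/\tau}^\tau\frac{dt}{\kappa^{-1}+t}\le\log\tau.
\]
Comparison with (\ref{eq:Log}) shows that $\kappa\le1$.
\end{proof}

\subsection{Entropy Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:Comparison}]
We first work with the matrix $K$ of Lemma~\ref{lem:Balance}, and then let $\tau\to\infty$. By (\ref{eq:deBruijn}) and (\ref{eq:Balance}),
\[
h(Y_\tau|V)-h(Y_{1/\tau}|V)=\frac12\int_{1/\tau}^\tau\Tr\big(KJ(Y_t|V)\big)\,dt=\frac k2\log\tau.
\]
Since $h(Y|V)\le h(Y_{1/\tau}|V)$ and $h(Y_\tau|V)\le g(I_k+\tau K)$, we get
\begin{equation}\label{eq:Approx1}
h(Y|V)\le g(K+I_k/\tau).
\end{equation}

Now let $X=AY+N$ be as in the theorem, of dimension $r$, and set $P\triangleq AKA^T+K_N\succ0$. With $N'$ an independent copy of $N$, define
\[
X'\triangleq AY'+N',\qquad N_t\triangleq N+\sqrt t\,N',\qquad X_t\triangleq X+\sqrt t\,X'=AY_t+N_t.
\]
Then $X'\sim\mathcal N(0,P)$, and starting from (\ref{eq:Fisher}) we obtain
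\begin{align}
t\,PJ(X_t|V)P&=\Cov\big(E[X'|X_t,V]\big)\nonumber\\
&\preccurlyeq\Cov\big(E[X'|Y_t,N_t,V]\big)\label{eq:F1}\\
&=\Cov\Big(A\,E[Y'|Y_t,V]+\frac{\sqrt t}{1+t}N_t\Big)\label{eq:F2}\\
&=t\,AKJ(Y_t|V)KA^T+\frac t{1+t}K_N,\label{eq:F3}
\end{align}
where
\begin{enumerate}
\item[(\ref{eq:F1})] is an instance of (\ref{eq:Jensen}),
\item[(\ref{eq:F2})] holds because $(N,N')$ is independent of $(Y,Y',V)$ and $E[N'|N_t]=\frac{\sqrt t}{1+t}N_t$, and
\item[(\ref{eq:F3})] uses the same independence and (\ref{eq:Fisher}).
\end{enumerate}
Divide by $t$ and integrate over $[1/\tau,\tau]$. By (\ref{eq:Log}) and (\ref{eq:Balance}), the right-hand side becomes $(\log\tau)(AKA^T+K_N)=(\log\tau)P$. Hence
\[
\int_{1/\tau}^\tau J(X_t|V)\,dt\preccurlyeq(\log\tau)\,P^{-1},
\]
and (\ref{eq:deBruijn}) gives $h(X_\tau|V)-h(X_{1/\tau}|V)\le\frac r2\log\tau$. We also have $h(X_\tau|V)\ge h(\sqrt\tau X')=g(P)+\frac r2\log\tau$. It follows that $h(X_{1/\tau}|V)\ge g(P)$, that is,
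\begin{equation}\label{eq:Approx2}
I(X_{1/\tau};V)\le g(K_X+P/\tau)-g(P).
\end{equation}

The matrices supplied by Lemma~\ref{lem:Balance} lie between $0$ and $I_k$ and do not depend on $(A,N)$. Choose a sequence $\tau\to\infty$ along which they converge, and let $K$ now denote the limit. Then (\ref{eq:Approx1}) gives (\ref{eq:Cmp1}), which forces $K\succ0$ because $h(Y|V)$ is finite. Along the same sequence, $X_{1/\tau}\to X$ in mean square. Mutual information is lower semicontinuous under weak convergence of the joint law~\cite{Posner}, so (\ref{eq:Approx2}) gives
\[
I(X;V)\le g(K_X)-g(AKA^T+K_N).
\]
This is (\ref{eq:Cmp2}).
\end{proof}

\section{Converse Proof of Theorem \ref{thm:Main}}\label{sec:Converse}

We apply Oohama's argument~\cite{Oohama} to every linear image of $X$.

\begin{Lem}\label{lem:Outer}
If $(R_1,R_2)\in\mathcal R(D)$, then there is a matrix $K$ with $0\prec K\preccurlyeq I_k$ such that, for $P\triangleq AKA^T+K_N$ and every matrix $S$ with $m$ columns,
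\begin{equation}\label{eq:Outer}
|K|\ge e^{-2R_2}\quad\text{and}\quad|SPS^T|\le e^{2R_1}|SDS^T|.
\end{equation}
\end{Lem}

\begin{proof}
Suppose first that a code achieves $(R_1,R_2,D)$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Identify $(X,Y,N)$ with $(X(Q),Y(Q),N(Q))$, and put $V\triangleq(Q,C_2,Y^{Q-1})$, padded with zeros to a fixed length. Then $N$ is independent of $(Y,V)$, and
\[
nR_2\ge I(Y^n;C_2)=\sum_{i=1}^nI\big(Y(i);C_2,Y^{i-1}\big)=nI(Y;V).
\]
Take $K$ from Theorem~\ref{thm:Comparison}. By (\ref{eq:Cmp1}), $R_2\ge-\frac12\log|K|$, which is the first inequality in (\ref{eq:Outer}).

The second inequality is trivial if $SPS^T$ is singular. Otherwise $W\triangleq SX=SAY+SN$ has covariance $K_W\succcurlyeq SPS^T\succ0$, and
\begin{align}
nR_1&\ge I(W^n;C_1|C_2)\nonumber\\
&=\sum_{i=1}^nh\big(W(i)\big|C_2,W^{i-1}\big)-h(W^n|C_1,C_2)\nonumber\\
&\ge\sum_{i=1}^nh\big(W(i)\big|C_2,Y^{i-1},N^{i-1}\big)-\sum_{i=1}^nh\big(W(i)-S\hat X(i)\big)\label{eq:C1}\\
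&\ge n\,h(W|V)-n\,g(SDS^T)\label{eq:C2}\\
&\ge n\,g(SPS^T)-n\,g(SDS^T),\label{eq:C3}
\end{align}
where
\begin{enumerate}
\item[(\ref{eq:C1})] holds because conditioning reduces entropy,
\item[(\ref{eq:C2})] uses the independence of $N^{i-1}$ from $(Y^n,N(i))$ in the first sum, and the Gaussian maximum-entropy bound, the concavity of $g$, and the distortion constraint in the second, and
\item[(\ref{eq:C3})] is (\ref{eq:Cmp2}) applied to $(SA,SN)$.
\end{enumerate}
This proves (\ref{eq:Outer}) for achievable triples. For a limit of achievable triples, pass to a convergent subsequence of the corresponding matrices $K$. Both inequalities persist in the limit, and the first ensures that $K\succ0$.
\end{proof}

Now fix $(R_1,R_2)\in\mathcal R(D)$, and take $K$ and $P$ from Lemma~\ref{lem:Outer}. Applying (\ref{eq:Test}) to $Y$, with no conditioning, gives a Gaussian test channel $V_G$ with $K_{Y|V_G}=K$. It satisfies
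\[
I(Y;V_G)=-\tfrac12\log|K|\le R_2\quad\text{and}\quad K_{X|V_G}=P.
\]
Since $P$ and $D$ are positive semidefinite, there is an invertible matrix $M$ such that\footnote{Bring $P+D$ to the form $\Diag(1,\dots,1,0,\dots,0)$ by a congruence. Both matrices then vanish outside the leading block, where they sum to the identity, so one rotation diagonalizes both.}
\[
MPM^T=\Diag(p_1,\dots,p_m)\quad\text{and}\quad MDM^T=\Diag(d_1,\dots,d_m).
\]
Let $S$ consist of the rows of $M$ for which $p_i>d_i$. By (\ref{eq:Outer}), these $d_i$ are positive, so $0\prec SDS^T\preccurlyeq SPS^T$. Let $U_G$ be the test channel (\ref{eq:Test}) with $W=SX$, $V=V_G$, and $G=SDS^T$. (If $S$ has no rows, $U_G$ is constant.) Then $U_G\leftrightarrow X\leftrightarrow Y\leftrightarrow V_G$, and by (\ref{eq:Outer}),
\[
I(X;U_G|V_G)=\frac12\log\frac{|SPS^T|}{|SDS^T|}\le R_1.
\]
The coordinates of $MX$ are independent given $V_G$, so observing $U_G$ affects only those in $SX$. Therefore
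\[
MK_{X|U_G,V_G}M^T=\Diag\big(\min(p_1,d_1),\dots,\min(p_m,d_m)\big)\preccurlyeq MDM^T.
\]
Thus $(U_G,V_G)\in\mathcal S$ and $(R_1,R_2)\in\mathcal R_G(D)$. Together with (\ref{eq:BT}) and Lemma~\ref{lem:Eval}, this proves Theorem~\ref{thm:Main}.\hfill$\square$

\section*{Appendix A:\quad Proof of Lemma \ref{lem:Eval}}

Here we return to the coordinates in which $X=Y+N$. Let $(U,V)\in\mathcal S$ have finite rates. Then $K=K_{Y|V}$ and $G=K_{X|U,V}$ are feasible in (\ref{eq:PG}), and the objective there equals $\mu I(X;U|V)+I(Y;V)$. Conversely, every feasible $(K,G)$ arises in this way: apply (\ref{eq:Test}) first to $Y$ to produce $V$, and then to $X$ given $V$ to produce $U$. This proves the lemma for $\mu>1$.

For $0\le\mu\le1$, data processing gives $I(Y;V)\ge\mu I(X;V)$, so
\[
\mu I(X;U|V)+I(Y;V)\ge\mu I(X;U,V)=\frac\mu2\log\frac{|K_X|}{|G|},
\]
and $G$ is feasible in (\ref{eq:Ppt}). Equality holds when $K=K_Y$, and with this choice every $G$ that is feasible in (\ref{eq:Ppt}) can be realized.\hfill$\square$

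\end{document}
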